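\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[total={6in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}

\title{Thin Flows in Series-Parallel Networks:\\A Short Proof via Rate Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic equilibria in the fluid queuing model are assembled from static objects called normalized thin flows with resetting.
Kaiser proved that in a two-terminal series-parallel network their labels, viewed as a function of the flow value, have linearly many breakpoints and can be computed in polynomial time.

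We give a short, self-contained proof of this theorem with the same bound on the breakpoints.
Seen from its terminals, a series-parallel network is described by one interval: the rate at which flow arrives at the sink is the point of that interval closest to the inflow rate.
Parallel composition adds the intervals, and series composition projects the first onto the second.
This yields explicit formulas for all labels, from which existence, uniqueness, the bound, and the algorithm are read off.
For a single flow value, linearly many arithmetic operations suffice.
\end{abstract}

\section{Introduction}

Congestion on a road builds up and dissolves over time.
The \emph{fluid queuing model}, which goes back to \citet{V1969}, describes this by giving each arc a transit time, a capacity, and a queue that stores the inflow in excess of the capacity.
A \emph{dynamic equilibrium} is a flow over time in which particles travel from the source to the sink along quickest routes.
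At a given departure time, the arcs on quickest routes form an acyclic graph, and those among them that hold a queue are called \emph{resetting}.
The growth rates of the earliest arrival times are the labels of a static flow in this graph, a \emph{thin flow with resetting}, whose value is the current inflow rate.
When the inflow rate varies, these labels are needed as a function of the flow value.

\paragraph{Related work.}

Thin flows with resetting were introduced by \citet{KS2011}.
\citet{CCL2015} add a normalization, prove existence by a fixed point argument, and show that the labels are unique.

The theorem we reprove is the title result of \citet{K2022}.
For a two-terminal series-parallel graph $(V,A)$ with resetting arcs $A^*$, it states that the label function has at most $2|A|-|A^*|-|V|+1$ breakpoints and can be computed in polynomial time.
Kaiser first develops a theory for arbitrary acyclic graphs.
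It consists of a linear complementarity formulation, the non-negativity of the principal minors of its matrix, the monotonicity of the labels, and their continuity and piecewise linearity, for which he draws on \citet{CPS2009}.
He then composes general monotone piecewise linear functions along the decomposition of the graph.
The parallel step uses generalized inverses and an interpolation argument.
His paper also constructs equilibria for right-monotone inflow rates, a separate result that we do not treat.

Recently, \citet{CCCOOV2026} reduced thin flows in arbitrary networks to linear exchange markets and obtained a strongly polynomial algorithm from that of \citet{GV2023}.
Their result concerns one flow value at a time and does not bound the number of breakpoints.

\paragraph{Our contribution.}

We show that general piecewise linear functions never occur at the sink of a series-parallel graph.
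For flow value $u$, the sink label is $u/\alpha$, then $1$, then $u/\beta$, where $[\alpha,\beta]$ is an interval determined by the network.
We have not found this fact in the literature.
With it in the induction hypothesis, both compositions are solved by explicit formulas, and none of the general theory is needed, not even the existence or uniqueness of labels.
The only result we take from elsewhere is that a series-parallel decomposition can be found efficiently.

We keep the outline of Kaiser's induction.
The rescaling at the middle vertex of a series composition, the splitting problem~\eqref{eq:P} for a parallel composition, and the two recurrences for the number of breakpoints are all his.
Our three cases for solving~\eqref{eq:P} are familiar for single arcs; see, e.g., \citet[Lemma~1]{CCCOOV2026}.
The idea of summarizing a two-terminal subnetwork by an equivalent element is classical for electrical circuits.

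\paragraph{Structure of this paper.}

Section~\ref{sec:thin} defines thin flows and their label function.
Section~\ref{sec:sp} introduces rate intervals, treats the two compositions, and derives the theorem.
Section~\ref{sec:conclusion} shows where the approach ends.

\section{Normalized thin flows with resetting}
\label{sec:thin}

All graphs $G=(V,A)$ in this paper are directed, acyclic, and \emph{two-terminal}: the source $s$ is the only vertex without entering arcs, and the sink $t\ne s$ is the only vertex without leaving arcs.
Parallel arcs are allowed.
Each graph comes with capacities $\nu\in\Rpp^A$ and a set $A^*\subseteq A$ of resetting arcs, which its subgraphs inherit.
As we only deal with static objects, we drop the primes that usually mark them as derivatives.

\begin{definition}[Normalized thin flow with resetting]
For $a=(v,w)\in A$, put
\[
  \varrho^a(\ell_v,x_a):=
  \begin{cases}
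    \max\{\ell_v,\,x_a/\nu_a\} & \text{if } a\notin A^*,\\
    x_a/\nu_a & \text{if } a\in A^*.
  \end{cases}
\]
A \emph{normalized thin flow with resetting}, or \emph{thin flow} for short, of value $u\ge 0$ consists of an $s$--$t$-flow $x\in\Rp^A$ of value $u$ and \emph{labels} $\ell\in\Rp^V$ such that, for every vertex $w\neq s$,
\begin{equation}
  \ell_w=\min_{a=(v,w)\in A}\varrho^a(\ell_v,x_a),
  \quad\text{and every } a=(v,w) \text{ with } x_a>0 \text{ attains this minimum.}
  \tag{TF}\label{eq:TF}
\end{equation}
\end{definition}

Two properties are immediate.
First, multiplying $x$ and $\ell$ by the same non-negative number turns a thin flow into a thin flow.
Second, a thin flow of value $0$ with $\ell_s=0$ vanishes entirely: $x=0$ because $G$ is acyclic, and $\ell=0$ follows in topological order.

\begin{definition}[Label function]
We call $\varrho^G\colon\Rp\to\Rp^V$ the \emph{label function} of $G$ if, for every $u\ge 0$, there is a thin flow of value $u$ with $\ell_s=1$, and every such thin flow has the labels $\varrho^G(u)$.
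A \emph{breakpoint} of a function on $\Rp$ is a point $u>0$ that has no neighborhood on which all components of the function are affine.
\end{definition}

\section{Rate intervals of series-parallel graphs}
\label{sec:sp}

\begin{definition}[Series-parallel graph]
Let $G_1=(V_1,A_1)$ and $G_2=(V_2,A_2)$ be disjoint graphs.
The \emph{series composition} $G_1*G_2$ identifies the sink of $G_1$ with the source of $G_2$.
The \emph{parallel composition} $G_1\parallel G_2$ identifies the two sources and identifies the two sinks.
A graph is \emph{series-parallel} if it can be built from single arcs by these two operations.
\end{definition}

Consider an interval $I=[\alpha,\beta]$ with $0\le\alpha\le\beta$ and $\beta>0$.
For $u\ge 0$, let $\pi_I(u)$ be the point of $I$ closest to $u$, and let
\[
  h_I(u):=
  \begin{cases}
    u/\alpha & \text{if } u<\alpha,\\
    1        & \text{if } u\in I,\\
    u/\beta  & \text{if } u>\beta.
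  \end{cases}
\]
Both functions are continuous, $\pi_I(u)$ is positive for $u>0$, and
\begin{equation}
  h_I(u)\,\pi_I(u)=u \qquad\text{for all } u\ge 0. \label{eq:product}
\end{equation}
If $\alpha=\beta$, then $h_I$ is linear.
Otherwise, its breakpoints are exactly the positive endpoints of $I$.

\begin{definition}[Rate interval]
\label{def:interval}
An interval $I$ as above is a \emph{rate interval} of $G$ if
\begin{enumerate}
  \item[(i)] $G$ has a label function $\varrho^G$, which is continuous and has finitely many breakpoints,
  \item[(ii)] $\varrho^G_t=h_I$, and
  \item[(iii)] $\varrho^G$ is constant on $I$.
\end{enumerate}
\end{definition}

In the dynamic model, $u/\ell_t$ is the rate at which flow arrives at the sink.
By~\eqref{eq:product}, property~(ii) says that this rate is $\pi_I(u)$.
Property~(iii) will make the labels unique where the flow is not.

In the next two lemmas, $G_i$ has the rate interval $I_i=[\alpha_i,\beta_i]$ for $i=1,2$.
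We write $\varrho^i$, $h_i$, and $\pi_i$ for $\varrho^{G_i}$, $h_{I_i}$, and $\pi_{I_i}$.
The numbers of breakpoints of $\varrho^i$ and $\varrho^G$ are denoted by $n_i$ and $n$.

\begin{lemma}[Series composition]
\label{lem:series}
The graph $G=G_1*G_2$ has the rate interval $I=\pi_2(I_1)$, and $n\le n_1+n_2$.
Its label function is
\begin{equation}
  \varrho^G_v(u)=
  \begin{cases}
    \varrho^1_v(u) & \text{for } v\in V_1,\\
    h_1(u)\,\varrho^2_v\big(\pi_1(u)\big) & \text{for } v\in V_2.
  \end{cases}
  \label{eq:series}
\end{equation}
\end{lemma}

\begin{proof}
The arcs entering a given vertex all belong to the same $G_i$.
Hence, a thin flow of value $u$ in $G$ is a pair of thin flows of value $u$ in $G_1$ and $G_2$ that agree on the label of the common vertex.
For $\ell_s=1$, this label is $h_1(u)$.
If it is positive, then by~\eqref{eq:product} the part in $G_2$ is $h_1(u)$ times a thin flow of value $\pi_1(u)$ with source label $1$.
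If it is zero, then $u=0$ and the part in $G_2$ vanishes.
So the label function exists and is given by the continuous expression~\eqref{eq:series}.

Let $u>0$ be a breakpoint of neither $\varrho^1$ nor $\varrho^2$.
Then it is not a breakpoint of $h_1$, which is a component of $\varrho^1$.
Thus, near $u$, either $\pi_1$ is constant and $h_1$ is linear, or $\pi_1$ is the identity and $h_1=1$.
In both cases, \eqref{eq:series} is affine near $u$.
This gives $n\le n_1+n_2$ and~(i).

The interval $I$ equals $I_1\cap I_2$ if this set is non-empty, and it is a single point otherwise.
Its upper endpoint $\pi_2(\beta_1)$ is positive.
The map $\pi_2\circ\pi_1$ is non-decreasing, has image $I$, and fixes every point of $I$, so it equals $\pi_I$.
For $u>0$, we obtain from~\eqref{eq:product} and~\eqref{eq:series} that
\[
  \varrho^G_t(u)=\frac{u}{\pi_1(u)}\cdot\frac{\pi_1(u)}{\pi_2(\pi_1(u))}=\frac{u}{\pi_I(u)}=h_I(u).
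\]
Continuity extends this to $u=0$, which proves~(ii).
Property~(iii) is trivial if $I$ is a point.
Otherwise, on $I=I_1\cap I_2$, formula~\eqref{eq:series} just lists the components of $\varrho^1$ and $\varrho^2$, which are constant there.
\end{proof}

\begin{lemma}[Parallel composition]
\label{lem:parallel}
The graph $G=G_1\parallel G_2$ has the rate interval $I=[\alpha,\beta]$ with $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$, and $n\le n_1+n_2+1$.
Its label function is given by $\varrho^G_t=h_I$ and, for $v\in V_i\setminus\{t\}$,
\begin{equation}
  \varrho^G_v(u)=
  \begin{cases}
    \varrho^i_v(\alpha_i u/\alpha) & \text{if } u<\alpha,\\
    \varrho^i_v(\beta_i)           & \text{if } u\in I,\\
    \varrho^i_v(\beta_i u/\beta)   & \text{if } u>\beta.
  \end{cases}
  \label{eq:parallel}
\end{equation}
\end{lemma}

\begin{proof}
Only $t$ is entered by arcs of both $G_1$ and $G_2$, and $\ell_t$ occurs in no condition~\eqref{eq:TF} but its own.
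In that condition, take the minimum over the arcs of each $G_i$ first.
Since $G_i$ has a flow-carrying arc into $t$ exactly if it carries a positive amount of flow, we get the following description.
A thin flow in $G$ of value $u$ with $\ell_s=1$ and $\ell_t=\lambda$ arises precisely by joining thin flows in $G_1$ and $G_2$ with source label $1$ and replacing their sink labels by $\lambda$, where their values $u_1,u_2\ge 0$ satisfy
\begin{equation}
  u_1+u_2=u,\qquad
  \lambda=\min\{h_1(u_1),h_2(u_2)\},\qquad
  \lambda=h_i(u_i)\ \text{ if } u_i>0.
  \tag{P}\label{eq:P}
\end{equation}
Consider a solution of~\eqref{eq:P}.
\begin{itemize}
  \item Let $\lambda>1$.
  For both $i$, the inequality $h_i(u_i)>1$ gives $u_i>\beta_i>0$, and hence $u_i=\beta_i\lambda$.
  Thus, $u=\beta\lambda>\beta$.
  \item Let $\lambda=1$.
  Then $h_i(u_i)\ge 1$ gives $u_i\ge\alpha_i$.
  Also $u_i\le\beta_i$, because $u_i=0$ or $h_i(u_i)=1$.
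  Thus, $u\in I$.
  \item Let $\lambda<1$.
  If $h_i(u_i)=\lambda$, which holds for at least one $i$, then $u_i=\alpha_i\lambda<\alpha_i$.
  If $h_i(u_i)>\lambda$, then $u_i=0$, and $h_i(0)>0$ forces $\alpha_i=0$; again $u_i=\alpha_i\lambda$.
  Thus, $u=\alpha\lambda<\alpha$.
\end{itemize}
In all cases, $\lambda=h_I(u)$, and $u$ is split into $u_1+u_2$ such that
\begin{equation}
  u_i=\alpha_i u/\alpha\ \text{ if } u<\alpha,\qquad
  u_i\in I_i\ \text{ if } u\in I,\qquad
  u_i=\beta_i u/\beta\ \text{ if } u>\beta.
  \label{eq:split}
\end{equation}
Conversely, every $u\ge0$ has such a split, and every such split solves~\eqref{eq:P} with $\lambda=h_I(u)$.
Indeed, $h_i(u_i)=\lambda$ holds unless $u<\alpha$ and $\alpha_i=0$.
This exception concerns at most one $i$, for which $u_i=0$ and $h_i(u_i)=1>\lambda$.

As $\varrho^i$ is constant on $I_i$, the labels do not depend on the choice of the split.
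So the label function exists and has the stated form.
It is continuous because $\varrho^i(\alpha_i)=\varrho^i(\beta_i)$, and it satisfies (ii) and~(iii).

It remains to count.
By~\eqref{eq:parallel}, each breakpoint of $\varrho^G$ is $\alpha$, or $\beta$, or arises from a breakpoint $b\notin I_i$ of some $\varrho^i$, namely as $\alpha b/\alpha_i$ if $b<\alpha_i$ and as $\beta b/\beta_i$ if $b>\beta_i$.
If $\alpha=\beta$, this shows $n\le n_1+n_2+1$.
If $\alpha<\beta$, then $\alpha_i<\beta_i$ for some $i$.
Then $\beta_i$ is a breakpoint of $h_i$, and thus of $\varrho^i$, that lies in $I_i$ and has not been used.
Hence, $n\le(n_1+n_2-1)+2$.
In particular, (i) holds.
\end{proof}

The two lemmas form the induction step for Kaiser's theorem.
For the algorithm, we use that a decomposition tree, i.e., a way to build a given series-parallel graph from its arcs by $|A|-1$ compositions, can be found in linear time \citep{VTL1982}.

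\begin{theorem}[Labels in series-parallel graphs]
\label{thm:main}
Every two-terminal series-parallel graph $G=(V,A)$, with arbitrary capacities $\nu\in\Rpp^A$ and resetting arcs $A^*\subseteq A$, has a rate interval.
Its label function $\varrho^G$ is continuous and piecewise linear with at most
\[
  N(G):=2|A|-|A^*|-|V|+1
\]
breakpoints.
For rational capacities, $\varrho^G$ can be computed in polynomial time, using $O(|V||A|^2)$ arithmetic operations.
\end{theorem}

\begin{proof}
For a single arc $a$, the sink label is $u/\nu_a$ if $a\in A^*$ and $\max\{1,u/\nu_a\}$ otherwise.
So the rate interval is $[\nu_a,\nu_a]$ or $[0,\nu_a]$, respectively, and there are $1-|A^*|=N(G)$ breakpoints.
A series composition identifies one pair of vertices, and a parallel composition identifies two.
Therefore,
\[
  N(G_1*G_2)=N(G_1)+N(G_2)
  \qquad\text{and}\qquad
  N(G_1\parallel G_2)=N(G_1)+N(G_2)+1.
\]
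The existence of a rate interval and the bound now follow by induction from Lemmas~\ref{lem:series} and~\ref{lem:parallel}.

To compute $\varrho^G$, traverse the decomposition tree from the leaves and store each component of a label function as the sorted list of its $O(|A|)$ maximal linear pieces.
Formulas~\eqref{eq:series} and~\eqref{eq:parallel} only discard, shorten, or rescale pieces and insert at most two new ones per list.
So each of the $|A|-1$ compositions takes $O(|V||A|)$ operations.

Finally, we bound the size of the numbers.
Every endpoint of a rate interval is the total capacity of some set of arcs, since a parallel composition adds endpoints and a series composition selects among them.
By induction over~\eqref{eq:series} and~\eqref{eq:parallel}, every linear piece has the form $u\mapsto\kappa$ or $u\mapsto\kappa u$, and each coefficient $\kappa$ and each breakpoint is a product of endpoints and reciprocals of endpoints.
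A composition adds at most two factors to such a product.
Hence, there are at most $2|A|$ factors, and all encoding lengths are polynomial.
\end{proof}

The same formulas give the flow itself, without a separate flow computation.

\begin{corollary}[Thin flows in series-parallel graphs]
For rational capacities and a rational value $u\ge0$, a thin flow of value $u$ with $\ell_s=1$ in a two-terminal series-parallel graph can be computed in polynomial time, using $O(|A|)$ arithmetic operations.
\end{corollary}

\begin{proof}
Compute the rate intervals from the leaves of the decomposition tree to its root.
Then descend, handing each subgraph a pair $(p,y)$ that asks for $p$ times a thin flow of value $y$ with source label $1$.
The root receives $(1,u)$.
A series composition hands $(p,y)$ to its first part and $(p\,h_1(y),\pi_1(y))$ to its second.
A parallel composition hands down $(p,u_1)$ and $(p,u_2)$, where $y=u_1+u_2$ is split as in~\eqref{eq:split}; for $y\in I$, take $u_1=\max\{\alpha_1,y-\beta_2\}$.
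An arc $a=(v,w)$ sets $x_a=py$ and $\ell_v=p$.
Lastly, $\ell_t=h_I(u)$ for the rate interval $I$ of the whole graph.
The proofs of the two lemmas show that the result is a thin flow.
In each step, the new $y$ is an interval endpoint or results from at most two operations with endpoints, and $p$ gains at most one factor $h_1(y)$.
So the encoding lengths stay polynomial.
\end{proof}

Although the sink label has at most two breakpoints, the labels of all vertices together can attain the bound of Theorem~\ref{thm:main}.

\begin{example}[Tightness]
For $j=1,\dots,k$, let $H_j$ consist of a resetting arc of capacity $j$ in parallel with a non-resetting arc of capacity $2(k-j)+1$.
The rate intervals $I_j=[j,2k+1-j]$ satisfy $I_1\supseteq\dots\supseteq I_k$.
By Lemma~\ref{lem:series}, the sink of $H_j$ has the label $h_{I_j}(u)$ in $G=H_1*\dots*H_k$.
So $\varrho^G$ has the breakpoints $1,\dots,2k$, and $N(G)=4k-k-(k+1)+1=2k$.
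\end{example}

\section{Conclusion and outlook}
\label{sec:conclusion}

As far as its terminals are concerned, a series-parallel network behaves like a resetting arc of capacity $\alpha$ in parallel with a non-resetting arc of capacity $\beta-\alpha$, where an arc of capacity zero is omitted.
This reduces Kaiser's theorem to two explicit formulas and a count.

Rate intervals need not exist outside this class.
Take the Wheatstone graph with unit capacities, resetting arcs $(s,v)$, $(v,w)$, $(w,t)$, and non-resetting arcs $(s,w)$, $(v,t)$.
For $\lambda\in[1,2]$, send $\lambda$ units along each of $(s,v)$ and $(w,t)$, one unit along $(v,w)$, and $\lambda-1$ units along each of the other two arcs.
With $\ell_s=\ell_w=1$ and $\ell_v=\ell_t=\lambda$, this is a thin flow of value $u=2\lambda-1$.
Its sink label $(u+1)/2$ is neither constant nor proportional to $u$.
A bound on the number of breakpoints in general networks would therefore need a different invariant.

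\begin{thebibliography}{9}

\bibitem[Cominetti et~al.(2015)]{CCL2015}
R.~Cominetti, J.~Correa, and O.~Larr\'e (2015).
Dynamic equilibria in fluid queueing networks.
\emph{Operations Research} 63(1), 21--34.

\bibitem[Cominetti et~al.(2026)]{CCCOOV2026}
R.~Cominetti, J.~Correa, A.~Cristi, N.~Olver, T.~Oosterwijk, and L.~Vargas Koch (2026).
Computing thin flows in dynamic equilibria via linear exchange markets.
arXiv:2612.24912.

\bibitem[Cottle et~al.(2009)]{CPS2009}
R.~W. Cottle, J.-S. Pang, and R.~E. Stone (2009).
\emph{The Linear Complementarity Problem}.
SIAM.

\bibitem[Garg and V\'egh(2023)]{GV2023}
J.~Garg and L.~A. V\'egh (2023).
A strongly polynomial algorithm for linear exchange markets.
\emph{Operations Research} 71, 487--505.

\bibitem[Kaiser(2022)]{K2022}
M.~Kaiser (2022).
Computation of dynamic equilibria in series-parallel networks.
\emph{Mathematics of Operations Research} 47(1), 50--71.
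arXiv:2002.11428.

\bibitem[Koch and Skutella(2011)]{KS2011}
R.~Koch and M.~Skutella (2011).
Nash equilibria and the price of anarchy for flows over time.
\emph{Theory of Computing Systems} 49, 71--97.

\bibitem[Valdes et~al.(1982)]{VTL1982}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler (1982).
The recognition of series parallel digraphs.
\emph{SIAM Journal on Computing} 11(2), 298--313.

\bibitem[Vickrey(1969)]{V1969}
W.~S. Vickrey (1969).
Congestion theory and transport investment.
\emph{American Economic Review} 59, 251--260.

\end{thebibliography}

\end{document}
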